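\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\T}{^{\intercal}}

\begin{document}

\title{Exactly Design-Unbiased Bayes Estimators\\ for Surveys and Randomized Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Investigators who estimate a finite population mean or an average treatment effect usually choose between two families of estimators. Horvitz--Thompson estimators are exactly unbiased, but they can leave the range of the data and are often inadmissible. Ratio and model-based estimators respect the data, but their design bias vanishes only asymptotically. We determine when this choice can be avoided. First, for an arbitrary design, a linear program gives the exact minimax bias of range-preserving estimators, and this bias is zero if and only if a Hall-type condition holds. Second, when the condition holds strictly, the unit variances of a Gaussian working model can be tuned so that its flat-prior posterior mean is exactly design-unbiased for every outcome vector. The working model may use any classifier of the units and any similarity graph on the classes. The estimator is range-preserving, affine equivariant, and admissible among all estimators. Under moment conditions on the design, it matches an oracle difference estimator to first order and attains the Godambe--Joshi bound when the classifier is correct. We apply the results to cluster randomized trials, unequal probability sampling, rerandomization, and network experiments.\\
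{\it Keywords:} Admissibility, Design-Based Inference, Linear Programming, Post-Stratification, Ratio Estimator
\end{abstract}

\section{Introduction}

\subsection{Motivation: Unbiased Estimation with Unequal Weights}

Surveys and randomized experiments reveal outcomes for a random subset of a finite population, and the revealed units rarely carry equal weight. For example, consider a trial that randomizes households of different sizes and targets the infection rate that would prevail if everyone were treated. The estimator of Horvitz and Thompson (1952) is unbiased for this rate. However, its weights do not sum to one. It can report a rate above 100\%, and its estimates of the infected and uninfected proportions need not add up to 100\%. Basu (1971) made this defect famous. Under network interference, the estimator is also inadmissible for the usual designs (Karwa and Airoldi, 2023).

The standard remedy is to divide by the realized sum of the weights (H\'ajek, 1971) or, more generally, to predict the missing outcomes from a working model (Ericson, 1969; Royall, 1970). These estimators behave sensibly on each data set, but they are biased over the randomization. A long line of work has reconciled the two approaches in large samples, by choosing working models whose predictors are \emph{asymptotically} design-unbiased (Brewer, 1979; Firth and Bennett, 1998; Little, 2004).

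This paper asks whether the reconciliation can be exact. That is, given a design that the analyst did not choose, is there an estimator that is exactly design-unbiased, stays within the range of the data, and is an admissible Bayes rule? If so, does exactness cost precision? The question is a gap in the literature above rather than a named conjecture. To our knowledge, it has been answered only for special designs.

\subsection{Our Contributions and Prior Work}

We make three contributions. First, we find the exact minimax bias of range-preserving estimators, linear or not, under an arbitrary design (Theorem~\ref{thm:bias}). This gives a necessary and sufficient condition for unbiased range-preserving estimation. Second, when the condition holds strictly, we construct from any classifier of the units a generalized Bayes estimator that is exactly design-unbiased (Theorem~\ref{thm:exist}). It is admissible among all estimators, for a mean and for a treatment effect (Theorem~\ref{thm:adm}). Third, we give moment conditions on the design under which the strict condition holds automatically and exactness has no first-order cost (Theorem~\ref{thm:eff}). The quality of the classifier affects only the variance.

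The closest work is Brewer (1979). With a single class, our estimator has the form of his predictor, and we replace his asymptotically unbiased weights by exactly unbiased ones. Exact results have followed three routes. One route changes the design so that the ratio estimator becomes unbiased (Lahiri, 1951; Midzuno, 1952). A second adds a correction term (Hartley and Ross, 1954; Mickey, 1959; Aronow and Middleton, 2013; Chang et al., 2024). Such corrections can preserve the range for particular designs and weights, but they do not do so in general. A third studies optimality of unbiased estimators. The Horvitz--Thompson estimator is admissible when the sample size is fixed (Joshi, 1965; Sekkappan and Thompson, 1975). Patel and Dharmadhikari (1977) and Sinha and Pantula (1986) studied linear unbiased estimators that are location equivariant. Aronow and Lopatto (2026) derived a minimax unbiased estimator for bounded outcomes under pairwise independent designs, and showed that it is admissible within the unbiased class. We know of no earlier result that combines unbiasedness, range preservation, and admissibility among all estimators for general designs.

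Our proofs use several established ideas. Theorem~\ref{thm:bias} rests on the max-flow min-cut theorem, as in Gale (1957). With a single class, the equations for our weights are a matrix scaling problem (Sinkhorn, 1967), whose solvability theory is classical; see Qu et al.\ (2023). For several classes, our uniqueness argument is of the connected substitutes type (Berry et al., 2013). The admissibility proof combines the method of Blyth (1951) with the induction over hyperplanes of Joshi (1965, 1966).

\section{Setup}

\subsection{Review: Notation}

Let $U=\{1,\ldots,N\}$, $N\geq 2$, index the units, and let $y\in\R^U$ be their fixed outcomes. Let $t_i>0$ be known target weights with $\sum_i t_i=1$. For example, $t_i=1/N$ gives the population mean. If the units are clusters and $y_i$ is a cluster mean, then $t_i$ proportional to cluster size gives the mean over individuals. For $e\in\R^U$ and $A\subseteq U$, write $e(A)=\sum_{i\in A}e_i$, $A^c=U\setminus A$, and $\osc(e)=\max_i e_i-\min_i e_i$. Products of vectors are taken entrywise.

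The design is the known law $P$ of a random set $S\subseteq U$, and we observe $(S,y_S)$. Let $\pi_i=P(i\in S)$, and let $P_i$ and $\E_i$ denote probability and expectation given $i\in S$. Define
\[
r(S)=t(S^c),\qquad d_i=t_i(1-\pi_i),\qquad D=d(U)=\E\, r(S),\qquad F(A)=\E\big[r(S)\ind\{S\subseteq A\}\big].
\]
In words, $r(S)$ is the target weight of the unobserved units, and $d_i$ is the average weight that unit $i$ loses by going unobserved. Finally, let
\[
\xi(u)=\sum_{i\in U}t_iu_i\Big(\frac{\ind\{i\in S\}}{\pi_i}-1\Big),\qquad Z=\sum_{i\in S}\frac{d_i}{\pi_i}.
\]
Thus $\xi(u)$ is the error of the Horvitz--Thompson estimator at the outcome vector $u$, and $\E Z=D$.

\subsection{Assumptions on the Design}

\begin{itemize}
\item[(A1)] (\textit{Nondegenerate Sampling}): $S\neq\emptyset$ almost surely, and $0<\pi_i<1$ for all $i$.
\item[(A2)] (\textit{Strict Hall Condition}): $\sigma:=\min_{\emptyset\neq A\subsetneq U}\{d(A)-F(A)\}>0$.
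\item[(A3)] (\textit{Accuracy of Horvitz--Thompson}): For some $\eps>0$, we have $\E\,\xi(u)^4\leq\eps^2$ and $\E_i\,\xi(u)^4\leq\eps^2$ for all $i$ and all $u\in[-1,1]^U$.
\item[(A4)] (\textit{Stable Denominator}): For some $M$, we have $\E Z^{-2}\leq M$ and $\E_iZ^{-2}\leq M$ for all $i$.
\end{itemize}

Under (A1), something is always observed. For Bernoulli designs, this amounts to conditioning on a nonempty sample. To interpret (A2), note that on the event $S\subseteq A$ only units of $A$ can stand in for the unobserved ones. Such samples force an average extra weight $F(A)$ on $A$, and (A2) says that this is less than the weight $d(A)$ that $A$ needs to recover. Assumptions (A3) and (A4) are used only for efficiency. There, $1/\eps$ acts as an effective sample size, and Section~\ref{sec:app} verifies both assumptions for common designs.

We call a design \emph{connected} if, for every $\emptyset\neq A\subsetneq U$, some sample $s\neq U$ of positive probability meets both $A$ and $A^c$. Assumption (A2) implies connectedness, since otherwise $D=F(A)+F(A^c)<d(A)+d(A^c)=D$ for some $A$.

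\subsection{Estimands of Interest and Problem Statement}

The first estimand is the mean $\theta(y)=\sum_it_iy_i$. The second is the average treatment effect $\tau=\theta(y^{(1)})-\theta(y^{(0)})$. Here an experiment reveals the potential outcomes $y^{(z)}$ on a random set $S_z$, and $(S_1,S_0)$ may have any joint law. Under interference, $S_z$ is the set of units that receive exposure $z$ (Aronow and Samii, 2017). We estimate $\tau$ by the difference of two estimators of means.

Estimators are Borel functions of the data and may be randomized. We seek an estimator $\hth$ with the following properties.
\begin{itemize}
\item[(P1)] (\textit{Design-Unbiased}): $\E\hth=\theta(y)$ for every $y$.
\item[(P2)] (\textit{Range-Preserving}): $\hth=\sum_{i\in S}t_iy_i+r(S)\,m$ for some $m\in[\min_{i\in S}y_i,\max_{i\in S}y_i]$.
\item[(P3)] (\textit{Affine Equivariant}): Replacing $y$ by $c_0+c_1y$ replaces $\hth$ by $c_0+c_1\hth$.
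\item[(P4)] (\textit{Admissible}): No estimator has mean squared error at most that of $\hth$ at every $y\in\R^U$ and strictly smaller at some $y$.
\end{itemize}
Property (P2) says that $\hth$ uses the observed outcomes as they are and imputes the rest within their range. It implies that $\hth$ lies between the smallest and largest observation. For outcomes in $[0,1]$, it also implies that $\hth$ lies in the interval of logically possible values,
\begin{equation}\label{eq:logical}
\Big[\sum_{i\in S}t_iy_i,\ \sum_{i\in S}t_iy_i+r(S)\Big].
\end{equation}

\section{Analyzing the Bias of Range-Preserving Estimators}

A linear estimator with nonnegative imputation weights divides $r(s)$ among the units of each sample $s$. It is unbiased when unit $i$ receives $d_i$ on average. This suggests the linear program
\begin{equation}\label{eq:lp}
\text{maximize }\sum_{s}\sum_{i\in s}\varphi_{si}\quad\text{subject to}\quad \varphi_{si}\geq0,\quad \sum_{i\in s}\varphi_{si}\leq P(S=s)\,r(s),\quad \sum_{s\ni i}\varphi_{si}\leq d_i .
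\end{equation}
Theorem~\ref{thm:bias} shows that this program governs nonlinear estimators as well.

\begin{theorem}\label{thm:bias}
Suppose (A1) holds, and let $\Delta=\max\{0,-\sigma\}$, with $\sigma$ defined as in (A2). Then \eqref{eq:lp} has value $D-\Delta$, and
\[
\min_{\hth\text{ satisfying (P2)}}\ \sup_{y\in[0,1]^U}\big|\E\hth-\theta(y)\big|=\Delta .
\]
A linear estimator attains the minimum. If $\Delta>0$, then no estimator that is unbiased on $[0,1]^U$ always lies in the interval \eqref{eq:logical}.
\end{theorem}

Thus (P1) and (P2) are compatible exactly when $\sigma\geq0$. Any classification of the units into a set $A$ and its complement certifies a bias of at least $F(A)-d(A)$, and the best such certificate is sharp.

\section{Constructing Unbiased Bayes Estimators}

\subsection{Overview}

Theorem~\ref{thm:bias} says nothing about the variance or admissibility of a solution of \eqref{eq:lp}. We select a solution in two steps. First, we turn a classifier of the units into a Gaussian working model with one free precision per unit. Second, we choose these precisions, without looking at the outcomes, so that the posterior mean is unbiased. None of our design-based guarantees assumes that the working model is correct.

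\subsection{The Working Model}

Let $V$ be the finite vertex set of a connected graph with symmetric edge weights $\kappa_{vw}\geq0$. Let $L$ be its Laplacian, so that $f\T Lf=\sum_{\{v,w\}}\kappa_{vw}(f_v-f_w)^2$. A classifier is any map $c:U\to V$ that is fixed before sampling, for example one trained on covariates and pilot data. Its classes are $U_v=c^{-1}(v)$, and some may be empty. Given precisions $a\in(0,\infty)^U$, the working model has the improper joint density
\begin{equation}\label{eq:model}
\exp\Big\{-\frac12f\T Lf-\frac12\sum_{i\in U}a_i\big(y_i-f_{c(i)}\big)^2\Big\},\qquad f\in\R^V,\ y\in\R^U .
\end{equation}
The prior is flat only for the overall level. The posterior mean of $\theta$ is
\begin{equation}\label{eq:est}
\hth_a=\sum_{i\in S}t_iy_i+\sum_{j\notin S}t_j\widehat f_{c(j)},\qquad
\widehat f=\arg\min_{f}\Big\{f\T Lf+\sum_{i\in S}a_i\big(y_i-f_{c(i)}\big)^2\Big\}.
\end{equation}
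Three examples are as follows.
\begin{itemize}
\item[(Ratio)] If $V$ has one vertex, then $\widehat f=\sum_{i\in S}a_iy_i/\sum_{i\in S}a_i$. The choice $a_i\propto d_i/\pi_i$ gives the predictor of Brewer (1979), which is the ordinary ratio estimator when the $\pi_i$ are equal.
\item[(Multilevel)] If the graph is a star with an empty class at its center, then \eqref{eq:est} is post-stratification with random class effects.
\item[(Smoothing)] If $V=U$ and $c$ is the identity, then \eqref{eq:est} is Laplacian smoothing over a spatial or similarity graph (Besag et al., 1991; Zhu et al., 2003).
\end{itemize}

To write $\hth_a$ as a weighted average, let $r_v=t(U_v\setminus s)$ and $G=[L+\diag\{a(s\cap U_v)\}_{v\in V}]^{-1}$ for a sample $s$. Solving the normal equations gives $\hth_a=\sum_{i\in S}\{t_i+x_i(S;a)\}y_i$, where
\begin{equation}\label{eq:x}
x_i(s;a)=\ind\{i\in s\}\,a_i\sum_{v\in V}G_{c(i),v}\,r_v .
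\end{equation}
These extra weights are nonnegative and sum to $r(s)$ by Lemma~\ref{lem:weights}. Hence $\hth_a$ satisfies (P2) and (P3) for every $a$.

\subsection{Choosing the Precisions}

Let $X_i(a)=\E\,x_i(S;a)$. The estimator $\hth_a$ is unbiased if and only if $X(a)=d$. For $\alpha>0$, let $\mathcal A_\alpha=\{a\in(0,\infty)^U:\sum_i\pi_ia_i=\alpha\}$ be the precision vectors with expected total sample precision $\alpha$.

\begin{theorem}\label{thm:exist}
Suppose (A1) and (A2) hold. For every connected graph, every classifier, and every $\alpha>0$, there is a unique $a^*\in\mathcal A_\alpha$ such that $\hth_{a^*}$ is design-unbiased. Conversely, if a connected design satisfies (A1) and some $\hth_a$ is design-unbiased, then (A2) holds.
\end{theorem}

We make two remarks. First, the condition does not involve the classifier or the graph. For a connected design, if one working model of the form \eqref{eq:model} can be made unbiased, then all of them can. Second, the flat direction in the prior is essential. Under a proper prior with finite second moments, an unbiased posterior mean must have zero Bayes risk (Blackwell and Girshick, 1954).

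\subsection{Theoretical Properties}

Theorem~\ref{thm:adm} gives (P4). The competing estimators may be biased, nonlinear, or discontinuous.

\begin{theorem}\label{thm:adm}
Suppose $S\neq\emptyset$ almost surely. Then $\hth_a$ is admissible for $\theta$ for every $a\in(0,\infty)^U$. If $S_1$ and $S_0$ are almost surely nonempty, then the difference of two estimators of the form \eqref{eq:est}, one for each arm, is admissible for $\tau$ on $\R^U\times\R^U$.
\end{theorem}

Combining the results so far, (P1)--(P4) hold simultaneously whenever $\sigma>0$, while (P1) and (P2) already conflict whenever $\sigma<0$.

Next we turn to precision. For a nonempty class, let $\mu_v=\sum_{i\in U_v}d_iy_i/d(U_v)$, and define the residuals $\eta_i=y_i-\mu_{c(i)}$. An oracle who knew the $\mu_v$ could use the difference estimator $\theta+\xi(\eta)$, whose error depends only on variation within classes.

\begin{theorem}\label{thm:eff}
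Suppose (A1), (A3), and (A4) hold, and $d(U_v)\geq\gamma>0$ for every nonempty class. There are constants $\eps_0\in(0,1)$ and $C$, depending only on $\gamma$, $M$, and the graph, such that the following holds when $\eps\leq\eps_0$. Assumption (A2) is satisfied with $\sigma\geq\min_id_i/4$. Moreover, for every $\alpha\in[\eps^{-1/2},\eps^{-3/2}]$ and every $y\in\R^U$,
\[
\max_i\Big|\frac{a_i^*}{\alpha d_i/(D\pi_i)}-1\Big|\leq C\sqrt\eps,\qquad
\Big[\E\big\{\hth_{a^*}-\theta-\xi(\eta)\big\}^2\Big]^{1/2}\leq C\eps\osc(y).
\]
\end{theorem}

The standard deviation of $\xi(\eta)$ is typically of order $\sqrt\eps\osc(y)$, so the remainder is of second order. In that case, any central limit theorem or large-sample variance estimator for $\xi(\eta)$ applies to $\hth_{a^*}$. The same holds for treatment effects, by applying the theorem to each arm.

To state the optimality of this variance, suppose the $y_i$ are independent of each other and of $S$, with variances $\varsigma_i^2$. Godambe and Joshi (1965) showed that the design variance of every design-unbiased estimator, averaged over $y$, is at least $V_{\rm GJ}=\sum_it_i^2\varsigma_i^2(1-\pi_i)/\pi_i$.

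\begin{corollary}\label{cor:gj}
In the setting of Theorem~\ref{thm:eff}, suppose the $y_i\in[0,1]$ are independent as above, with means that depend only on $c(i)$. Then the root mean squared error of $\hth_{a^*}$, over both $S$ and $y$, is at most $V_{\rm GJ}^{1/2}+C\eps$.
\end{corollary}

\subsection{Computation}

In the (Ratio) case, the update $a_i\leftarrow a_id_i/X_i(a)$ is Sinkhorn's algorithm, and it converges to a multiple of $a^*$. In general, evaluating $X(a)$ exactly may require a sum over exponentially many samples. The following simulation scheme avoids this and does not need the inclusion probabilities.

Draw $B-1$ independent samples from the design, and let $\widehat P$ be the empirical law of these together with the realized $S$. If $\widehat P$ satisfies (A2), apply Theorem~\ref{thm:exist} to $\widehat P$ and evaluate the resulting estimator at $S$. Otherwise, report any estimator that satisfies (P2).

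\begin{proposition}\label{prop:mc}
Under (A1) and (A2), this estimator satisfies (P2), and its bias is at most $2^Ne^{-2B\sigma^2}\osc(y)$ in absolute value.
\end{proposition}

Because the realized sample is included in $\widehat P$, the bias decays exponentially in $B$. We do not claim that this randomized version inherits admissibility.

\section{Application}\label{sec:app}

\subsection{Cluster Randomized Trials}

Suppose $k$ of $N$ clusters, $1\leq k<N$, are assigned to an arm completely at random, and $t_i$ is proportional to cluster size. If $|A|=\ell\geq k$, then given $S\subseteq A$ the sample is a simple random sample from $A$. Hence
\[
F(A)=\binom{\ell}{k}\binom{N}{k}^{-1}\Big\{1-\frac{k\,t(A)}{\ell}\Big\},\qquad d(A)=\Big(1-\frac kN\Big)t(A),
\]
and $F(A)=0$ if $|A|<k$. For fixed $\ell$, the difference $d(A)-F(A)$ increases with $t(A)$. So (A2) reduces to $N-k$ inequalities, one for the $\ell$ smallest clusters for each $\ell=k,\ldots,N-1$. The last of these reads $\max_it_i<k/(N+k-1)$.

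For $N=3$ and $k=2$, the condition is $\max_it_i<1/2$, and substitution in $X(a)=d$ shows that the (Ratio) solution is $a_i^*\propto1/(1-2t_i)$. Table~\ref{tab:ex} gives the weights for clusters of sizes 2, 3, and 4. In this smallest case, our estimator coincides with that of Hartley and Ross (1954).

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Sample & Horvitz--Thompson & Ratio & Proposed\\ \hline
$\{1,2\}$ & $(1/3,\,1/2,\,0)$ & $(2/5,\,3/5,\,0)$ & $(7/18,\,11/18,\,0)$\\
$\{1,3\}$ & $(1/3,\,0,\,2/3)$ & $(1/3,\,0,\,2/3)$ & $(5/18,\,0,\,13/18)$\\
$\{2,3\}$ & $(0,\,1/2,\,2/3)$ & $(0,\,3/7,\,4/7)$ & $(0,\,7/18,\,11/18)$\\ \hline
Average & $(2/9,\,1/3,\,4/9)$ & $(11/45,\,12/35,\,26/63)$ & $(2/9,\,1/3,\,4/9)$\\ \hline
\end{tabular}
\caption{Weights on the Three Cluster Means. The target weights are $(2/9,1/3,4/9)$. Only the proposed weights both sum to one in every sample and average to the target.}
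\label{tab:ex}
\end{table}

\subsection{Unequal Probabilities, Rerandomization, and Interference}

Proposition~\ref{prop:designs} verifies the moment assumptions for any design whose density with respect to a well-behaved reference design is bounded.

\begin{proposition}\label{prop:designs}
Suppose (A1) holds, and let $n=\sum_i\pi_i$ and $K>1$. Let $P^0$ be a design with inclusion probabilities $\pi_i^0$. Assume that $P\leq KP^0$, $\pi^0_i/K\leq\pi_i\leq1-1/K$, and $1/(Kn)\leq t_i/\pi_i\leq K/n$ for all $i$. There is a constant $C_K$, depending only on $K$, such that (A3) and (A4) hold with $M=C_K$ in each of the following cases.
\begin{itemize}
\item[(a)] $P^0$ has fixed size, and the inclusion indicators are negatively associated under $P^0$ and under each $P^0(\cdot\mid i\in S)$. Here $\eps=C_K/n$.
\item[(b)] Under $P^0$, the inclusion indicators have a dependency graph with all degrees less than $\ell$, where $\ell\leq N/(C_K\log N)$, and $\pi_i\geq1/K$ for all $i$. Here $\eps=C_K\ell/N$.
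\end{itemize}
\end{proposition}

Case (a) includes simple random, stratified, and conditional Poisson sampling (Joag-Dev and Proschan, 1983). It also includes their rerandomized versions when the acceptance probability is at least $1/K$ and the stated bounds on $\pi_i$ hold. Case (b) includes local exposure mappings under independent unit or cluster assignments, conditioned on both arms being nonempty. The number of exposed units is then random. In these experiments, when $\ell/N$ is small enough, our results give a treatment effect estimator that is both exactly unbiased and admissible.

\section{Conclusion}

The sign of one design quantity, $\sigma$, decides whether unbiasedness can be combined with range preservation. When $\sigma<0$, every range-preserving estimator has worst-case bias at least $|\sigma|$. When $\sigma>0$, every working model of the form \eqref{eq:model} can be tuned to give an exactly unbiased, admissible estimator.

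Three limitations remain. First, at the boundary $\sigma=0$, unbiased range-preserving estimators exist, but we do not determine whether one of them is admissible. Second, Theorems~\ref{thm:exist} and~\ref{thm:adm} allow any number of classes, whereas the constants in Theorem~\ref{thm:eff} depend on the graph. Third, the classifier must be fixed before sampling. In practice, we recommend computing the weights at the design stage, since they do not depend on the outcomes and a failure of (A2) identifies the set of units that the design overrepresents.

\appendix
\section*{Supplementary Material}

Section~\ref{sec:lem} states four lemmas. Section~\ref{sec:main} proves the results of the main paper, and Section~\ref{sec:lemproof} proves the lemmas. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $\|\cdot\|_\infty$ for the largest absolute entry of a vector.

\section{Useful Lemmas}\label{sec:lem}

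\begin{lemma}\label{lem:weights}
Let $a\in[0,\infty)^U$, and let $s$ be a sample with $a(s)>0$. Then $G$ exists and has strictly positive entries. The weights \eqref{eq:x} are nonnegative, continuous at $a$, and sum to $r(s)$. If all $a_i>0$ and $s\neq U$, then $x_i>0$ for $i\in s$, and $\partial x_i/\partial a_j<0$ for distinct $i,j\in s$.
\end{lemma}

\begin{lemma}\label{lem:homeo}
Suppose (A1) holds and the design is connected. For every $\alpha>0$, the map $X$ is a homeomorphism from $\mathcal A_\alpha$ onto the convex set
\[
\Pi=\big\{e\in\R^U:\ e(U)=D,\ \ e(A)>F(A)\text{ for all }\emptyset\neq A\subsetneq U\big\}.
\]
\end{lemma}

In the next two lemmas and in Sections~\ref{sec:effproof} and~\ref{sec:gjproof}, we assume the hypotheses of Theorem~\ref{thm:eff}. The constant $C$ and all $O(\cdot)$ terms depend only on $\gamma$, $M$, and the graph, and $\eps$ is sufficiently small. Note that $\gamma\leq D\leq1$.

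\begin{lemma}\label{lem:margin}
We have $\sigma\geq\min_id_i/4$.
\end{lemma}

Put $\beta=\alpha/D$, so that $\eps^{-1/2}\leq\beta\leq\eps^{-3/2}/\gamma$, and write $a_i=\beta b_id_i/\pi_i$. For $v\in V$, define
\[
W_v=\sum_{i\in S\cap U_v}\frac{b_id_i}{\pi_i},\qquad \bar W_v=\E W_v=\sum_{i\in U_v}b_id_i,\qquad \bar r_v=\E r_v=d(U_v).
\]
Let $g,\bar g\in\R^V$ solve
\begin{equation}\label{eq:g}
(L/\beta+\diag W)\,g=(r_v)_{v\in V},\qquad (L/\beta+\diag\bar W)\,\bar g=(\bar r_v)_{v\in V}.
\end{equation}
Then \eqref{eq:x} gives
\begin{equation}\label{eq:xg}
x_i=\ind\{i\in S\}\frac{b_id_i}{\pi_i}\,g_{c(i)},\qquad X_i(a)=b_id_i\,\E_i\,g_{c(i)} .
\end{equation}
Finally, let $\zeta=\sum_v(|r_v-\bar r_v|+|W_v-\bar W_v|)$ and $\mathcal G=\{\zeta\leq\gamma/4\}$.

\begin{lemma}\label{lem:conc}
Let $b\in[1/2,2]^U$ be fixed. Then $\bar g$ has entries in $[1/2,2]$, and $\|\bar g-1\|_\infty\leq2\|b-1\|_\infty$. On $\mathcal G$, we have $\|g-\bar g\|_\infty\leq C\zeta$. Under $P$ and under each $P_i$, we have $\|\zeta\|_4\leq C\sqrt\eps$, the event $\mathcal G^c$ has probability at most $C\eps^2$, and $\|g-\bar g\|_\infty$ has expectation at most $C\sqrt\eps$.
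\end{lemma}

\section{Proofs of the Results in the Main Paper}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:bias}}

An estimator written as in (P2) has bias $\E[r(S)m]-\sum_id_iy_i$. Take $y=\ind_A$. Then (P2) forces $m\geq0$ always and $m=1$ when $S\subseteq A$. So the bias is at least $F(A)-d(A)$, which proves the lower bound $\Delta$.

For attainment, view \eqref{eq:lp} as a flow problem. An edge of capacity $P(S=s)r(s)$ joins the source to each sample $s$. Edges of infinite capacity join $s$ to its units, and an edge of capacity $d_i$ joins unit $i$ to the sink. Among cuts whose source side contains exactly the units $A$, the least capacity is $d(A)+D-F(A)$. Since $d(A)=F(A)$ for $A=\emptyset$ and $A=U$, the max-flow min-cut theorem gives the value $D-\Delta$.

Take a maximum flow. In each sample, assign the unused part of $P(S=s)r(s)$ to an arbitrary unit of $s$, and then divide by $P(S=s)$. This gives extra weights $x_i(s)\geq0$ that are supported on $s$ and sum to $r(s)$. The unused parts total $\Delta$, so $\sum_i(\E x_i-d_i)_+\leq\Delta$. Also, $\sum_i(\E x_i-d_i)=0$. Hence the bias $\sum_i(\E x_i-d_i)y_i$ lies in $[-\Delta,\Delta]$ for all $y\in[0,1]^U$.

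Finally, suppose an unbiased estimator always lies in \eqref{eq:logical}, and write it as $\sum_{i\in S}t_iy_i+r(S)m$ with $m\in[0,1]$. Unbiasedness at $y=\ind_U$ forces $r(S)m=r(S)$ almost surely when all observed outcomes equal one. At $y=\ind_A$, the same data arise whenever $S\subseteq A$. Thus $d(A)=\E[r(S)m]\geq F(A)$ for every $A$, and $\Delta=0$. \qed

\subsection{Proof of Theorem~\ref{thm:exist}}

Assumption (A2) says that $d\in\Pi$, and it implies connectedness. Both directions now follow from Lemma~\ref{lem:homeo}. \qed

\subsection{Proof of Theorem~\ref{thm:adm}}

We treat the mean and the treatment effect together. The outcome vector $y$ consists of one or two blocks, each a copy of $\R^U$. The random set $O$ of observed coordinates meets every block. Let $e_O(y)$ be the error of our estimator when $O$ is observed. Sums over $O$ run over sets of positive probability $p_O$.

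\medskip\noindent\textit{Step 1: The working measure.}
Within a block, integrating $f$ out of \eqref{eq:model} leaves a density proportional to $\exp(-y\T Qy/2)$, where
\[
y\T Qy=\min_f\Big\{f\T Lf+\sum_ia_i(y_i-f_{c(i)})^2\Big\}.
\]
This form vanishes exactly on constant vectors. So, given the coordinates in any nonempty set $s$, the remaining coordinates have a nondegenerate Gaussian law. Its mean minimizes $y\T Qy$ over those coordinates, and therefore equals $(\widehat f_{c(j)})_{j\notin s}$. Take the product of these densities over the blocks. For every value of $y_O$, the error $e_O$ then has conditional mean zero given $y_O$.

\medskip\noindent\textit{Step 2: A dominating estimator.}
Suppose another estimator has no larger risk at any $y$. By Jensen's inequality, it suffices to show that its conditional mean given the data equals our estimator. Write that conditional mean as our estimator plus $\delta_O(y_O)$. Then
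\begin{equation}\label{eq:dom}
\sum_Op_O\,\delta_O^2\leq-2\sum_Op_O\,\delta_Oe_O\qquad\text{for every }y.
\end{equation}
Let $\rho(y)$ be the maximum over $O$ of the sum of the absolute errors in the block means. By (P3), $\rho$ is a seminorm that does not change when a constant is added to a block. We have $|e_O|\leq\rho$. Since $\sum_Op_O(\delta_O+e_O)^2\leq\rho^2$, we also have $|\delta_O|\leq(1+p_O^{-1/2})\rho$.

We prove the following claim by induction on the size of a set $J$ of coordinates: \emph{for every value of $y_J$ and every $O$, we have $\delta_O=0$ for Lebesgue-almost every value of the other coordinates.} When $J$ contains all coordinates, the claim says that $\delta_O$ vanishes identically, which proves the theorem.

\medskip\noindent\textit{Step 3: The induction.}
Fix $J$ and $y_J$, and assume the claim for all proper subsets of $J$. If $O$ omits some $j\in J$, then $\delta_O$ does not depend on $y_j$. The claim for $J\setminus\{j\}$ and Fubini's theorem then give the claim for this $O$.

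Let $\nu$ be the measure on the coordinates outside $J$ that has the density from Step 1. Let $q\leq2$ be the number of blocks that $J$ misses. Let $z\in\R^q$ collect the means $\theta$ of those blocks, and let $\widehat z_O$ collect their estimates. In a block that $J$ meets, $\nu$ is a finite Gaussian measure. In a block that $J$ misses, it is the product of Lebesgue measure for $\theta$ and a finite Gaussian measure for $y-\theta$. After normalizing $\nu$, the pair $(z,\rho)$ is thus distributed as Lebesgue measure times a probability law under which $M_0=\E[\rho^4e^{2\rho}]<\infty$.

For $T\geq1$, let $h_T(z)=\exp(-\sum_{k=1}^q|z_k|/T)$. Since $\sum_k|z_k-\widehat z_{O,k}|\leq\rho$,
\[
|h_T(\widehat z_O)-h_T(z)|\leq h_T(z)\,\rho e^{\rho}/T .
\]
In particular, all integrals below with weight $h_T$ converge absolutely. For every $O$,
\[
\int\delta_O\,e_O\,h_T(\widehat z_O)\,d\nu=0 .
\]
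Indeed, if $O\supseteq J$, we integrate out the unobserved coordinates first and use Step 1. Otherwise, $\delta_O=0$ almost everywhere. Multiplying \eqref{eq:dom} by $h_T(z)$ and integrating therefore gives
\begin{equation}\label{eq:blyth}
I_T:=\sum_Op_O\int\delta_O^2\,h_T(z)\,d\nu\ \leq\ \frac2T\sum_Op_O\int|\delta_O|\,\rho^2e^\rho\,h_T(z)\,d\nu .
\end{equation}
We have $\int\rho^4e^{2\rho}h_T(z)\,d\nu=M_0(2T)^q\leq4M_0T^2$. By the Cauchy--Schwarz inequality, $I_T\leq4(I_TM_0)^{1/2}$, so $I_T\leq16M_0$. Monotone convergence shows that $I=\sum_Op_O\int\delta_O^2\,d\nu$ is finite.

Let $I^{>\ell}$ be the part of $I$ coming from the region $\|z\|_\infty>\ell$. Splitting the right side of \eqref{eq:blyth} into this region and its complement gives
\[
I_T\leq\frac2T\big\{IM_0(2\ell)^q\big\}^{1/2}+4\big(M_0I^{>\ell}\big)^{1/2}.
\]
Let $T\to\infty$ and then $\ell\to\infty$. We obtain $I=0$. The density of $\nu$ is positive, so the claim holds for $J$. \qed

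\subsection{Proof of Theorem~\ref{thm:eff}}\label{sec:effproof}

Lemma~\ref{lem:margin} gives (A2) and the bound on $\sigma$.

\medskip\noindent\textit{Step 1: The precisions.}
Let $a^0\in\mathcal A_\alpha$ correspond to $b\equiv1$. By Lemma~\ref{lem:homeo}, there is a continuous path $a^\lambda\in\mathcal A_\alpha$, $0\leq\lambda\leq1$, from $a^0$ to $a^*$ with
\begin{equation}\label{eq:path}
X(a^\lambda)=(1-\lambda)X(a^0)+\lambda d .
\end{equation}
Let $b^\lambda$, $g^\lambda$, and $\bar g^\lambda$ be the associated quantities. Since $\bar g^0\equiv1$, Lemma~\ref{lem:conc} and \eqref{eq:xg} give $\E g^0_v=1+O(\sqrt\eps)$ and $X_i(a^0)/d_i=1+O(\sqrt\eps)$. Hence $X_i(a^\lambda)/d_i=1+O(\sqrt\eps)$ for every $\lambda$.

By \eqref{eq:g} and \eqref{eq:xg}, for every $v\in V$,
\begin{equation}\label{eq:class}
\sum_{i\in U_v}x_i=W_vg_v=r_v-(Lg)_v/\beta .
\end{equation}
Taking expectations and using \eqref{eq:path} yields $L\,\E g^\lambda=(1-\lambda)L\,\E g^0$. The graph is connected, so $\E g^\lambda-(1-\lambda)\E g^0$ is a constant vector. Thus $\osc(\E g^\lambda)=O(\sqrt\eps)$.

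Now suppose $\|b^\lambda-1\|_\infty\leq1/2$. By Lemma~\ref{lem:conc}, $\osc(\bar g^\lambda)=O(\sqrt\eps)$. So there is a number $g_*\in[1/2,2]$ with $\E_i\,g^\lambda_{c(i)}=g_*+O(\sqrt\eps)$ for all $i$. Then \eqref{eq:xg} gives $b^\lambda_i=1/g_*+O(\sqrt\eps)$. Membership in $\mathcal A_\alpha$ means $\sum_id_ib_i^\lambda=D$, which forces $1/g_*=1+O(\sqrt\eps)$. We have shown that
\[
\|b^\lambda-1\|_\infty\leq1/2\quad\Longrightarrow\quad\|b^\lambda-1\|_\infty\leq C\sqrt\eps .
\]
The function $\lambda\mapsto\|b^\lambda-1\|_\infty$ is continuous and vanishes at $0$. If $C\sqrt\eps<1/2$, it therefore never exceeds $C\sqrt\eps$. Taking $\lambda=1$ proves the first bound.

\medskip\noindent\textit{Step 2: The expansion.}
From now on, $b=b^1$. By (P3), we may assume $y\in[0,1]^U$, so that $|\eta_i|\leq1$. Set $\mu_v=0$ for empty classes, and define
\[
\Gamma_v=\sum_{i\in S\cap U_v}\frac{b_id_i\eta_i}{\pi_i},\qquad k_0=\sum_i(b_i-1)d_i\eta_i .
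\]
Since $\sum_{i\in U_v}d_i\eta_i=0$, we have $\E\Gamma_v=O(\sqrt\eps)$. Then (A3) gives $\|\Gamma_v\|_4=O(\sqrt\eps)$. The same identity gives
\[
\sum_v\Gamma_v=k_0+\xi\big(b(1-\pi)\eta\big),\qquad -\sum_{j\notin S}t_j\eta_j=\xi(\pi\eta).
\]
Substitute $y_i=\mu_{c(i)}+\eta_i$ in $\hth_{a^*}-\theta=\sum_ix_iy_i-\sum_{j\notin S}t_jy_j$. Using \eqref{eq:class} and the fact that $L$ annihilates constants, we obtain
\begin{equation}\label{eq:exp}
\hth_{a^*}-\theta-\xi(\eta)-k_0=\xi\big((b-1)(1-\pi)\eta\big)+\sum_v(g_v-1)\Gamma_v-\frac{\mu\T L(g-1)}{\beta}.
\end{equation}

On $\mathcal G$, Lemma~\ref{lem:conc} and Step 1 give $\|g-1\|_\infty\leq C(\sqrt\eps+\zeta)$. Each term on the right of \eqref{eq:exp}, multiplied by $\ind_{\mathcal G}$, then has $L^2$ norm $O(\eps)$. For the first term this follows from (A3), for the second from H\"older's inequality, and for the third from $1/\beta\leq\sqrt\eps$.

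On $\mathcal G^c$, property (P2) bounds the left side of \eqref{eq:exp} by $2+|\xi(\eta)|$ in absolute value. Its $L^2$ norm on this event is at most
\[
2P(\mathcal G^c)^{1/2}+\|\xi(\eta)\|_4\,P(\mathcal G^c)^{1/4}=O(\eps).
\]
Thus $\|\hth_{a^*}-\theta-\xi(\eta)-k_0\|_2=O(\eps)$. By exact unbiasedness, $\hth_{a^*}-\theta-\xi(\eta)$ has mean zero, so dropping the constant $k_0$ cannot increase this norm. \qed

\subsection{Proof of Corollary~\ref{cor:gj}}\label{sec:gjproof}

Let $m_v$ be the model mean in class $v$, and let $m$ have entries $m_{c(i)}$. Summing over nonempty classes,
\[
\xi(\eta)=\xi(y-m)-\sum_v(\mu_v-m_v)\,\xi(\ind_{U_v}).
\]
The first term has second moment $V_{\rm GJ}$. Averaging the inequality $\E\,\xi(u)^2\leq\eps$ over $u\in\{-1,1\}^U$ gives $\sum_it_i^2(1-\pi_i)/\pi_i\leq\eps$, and hence $\sum_id_i^2\leq\eps$. So $\|\mu_v-m_v\|_2\leq\sqrt\eps/\gamma$. Since $y$ and $S$ are independent, the sum over $v$ has $L^2$ norm $O(\eps)$. Theorem~\ref{thm:eff} and the triangle inequality complete the proof. \qed

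\subsection{Proof of Proposition~\ref{prop:mc}}

If $\widehat P$ satisfies (A2), it also satisfies (A1). Indeed, its samples are nonempty, the set $A=\{i\}$ rules out $\widehat\pi_i=1$, and the set $A=U\setminus\{i\}$ rules out $\widehat\pi_i=0$. The $B$ samples are exchangeable, so the conditional law of $S$ given $\widehat P$ is $\widehat P$. Hence the conditional bias is zero when $\widehat P$ satisfies (A2). Otherwise, it is at most $\osc(y)$ in absolute value, by (P2).

For each $A$, the quantity $d(A)-F(A)$ is the expectation of $t(A\setminus S)-r(S)\ind\{S\subseteq A\}$. This variable lies in $[-t(A^c),t(A)]$, an interval of length one. By Hoeffding's inequality, its empirical mean is nonpositive with probability at most $e^{-2B\sigma^2}$. A union bound over $\emptyset\neq A\subsetneq U$ finishes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:designs}}

Here $C$ depends only on $K$. The hypotheses give $P\leq KP^0$ and $P_i\leq K^2P^0(\cdot\mid i\in S)$. For $u\in[-1,1]^U$, write $\xi(u)=\Lambda-\E\Lambda$, where $\Lambda=\sum_jw_j\ind\{j\in S\}$ and $|w_j|\leq K/n$. Since $|\E\Lambda-\E^0\Lambda|\leq\|\Lambda-\E^0\Lambda\|_4$ under $P$, it suffices for (A3) to bound the fourth moment of $\Lambda-\E^0\Lambda$ under $P$ and each $P_i$.

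\medskip\noindent\textit{Case (a).}
By separating signs, we may assume $w_j\geq0$. For negatively associated variables, the expectation of a convex function of their sum is at most its value for independent variables with the same marginals (Shao, 2000). Let $p_j$ be the inclusion probabilities under $P^0$ or under $P^0(\cdot\mid i\in S)$. In either case they sum to $n$, and the fourth central moment of $\Lambda$ is at most
\[
3\Big(\sum_jw_j^2p_j\Big)^2+\sum_jw_j^4p_j\leq4K^4/n^2 .
\]
Under the conditional law, negative association gives $p_j\leq\pi^0_j$ for $j\neq i$. Thus $\sum_j|p_j-\pi_j^0|\leq2$, and conditioning shifts the mean of $\Lambda$ by at most $2K/n$. The density bounds now give (A3). Each of the $n$ terms of $Z$ is at least $1/(K^2n)$, which gives (A4).

\medskip\noindent\textit{Case (b).}
Now $n\geq N/K$, so $|w_j|\leq K^2/N$. Also, $P$ and all $P_i$ are at most $K^2P^0$. For a dependency graph with degrees less than $\ell$, Janson (2004, Theorem 2.1) gives
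\[
P^0\big(|\Lambda-\E^0\Lambda|\geq s\big)\leq2\exp\Big\{-\frac{2s^2}{\ell\sum_jw_j^2}\Big\}\leq2\exp\Big\{-\frac{2Ns^2}{\ell K^4}\Big\}.
\]
Integrating this tail gives (A3). The same bound applies to $\Lambda=Z$, for which $\E Z=D\geq1/K$ and $|\E Z-\E^0Z|\leq C(\ell/N)^{1/2}$. If $C_K$ is large enough, the event $\{Z<D/2\}$ therefore has probability at most $Ce^{-N/(C\ell)}\leq CN^{-2}$ under $P$ and each $P_i$. Since $S$ is nonempty, $Z\geq1/(K^2N)$ always, and (A4) follows. \qed

\section{Proofs of the Lemmas}\label{sec:lemproof}

\subsection{Proof of Lemma~\ref{lem:weights}}

The matrix $L+\diag\{a(s\cap U_v)\}$ is positive definite, because the graph is connected and $a(s)>0$. For large $\omega$, it equals $\omega I-H$ with $H$ nonnegative, irreducible, and of spectral radius less than $\omega$. The Neumann series shows that its inverse $G$ has positive entries. Nonnegativity and continuity of the weights follow, as does $x_i>0$ in the stated case.

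Since $L$ annihilates constants, $\sum_{i\in s}a_iG_{v,c(i)}=1$ for every $v$. As $G$ is symmetric, $\sum_ix_i=\sum_vr_v=r(s)$. Finally, differentiating the inverse gives, for distinct $i,j\in s$,
\[
\frac{\partial x_i}{\partial a_j}=-a_i\,G_{c(i),c(j)}\sum_vG_{c(j),v}\,r_v ,
\]
which is negative when $s\neq U$. \qed

\subsection{Proof of Lemma~\ref{lem:homeo}}

Write $x(A)=\sum_{i\in A}x_i$.

\medskip\noindent\textit{The image lies in $\Pi$.}
By Lemma~\ref{lem:weights}, $x(U)=r(s)$ for every sample, and $x(A)=r(s)$ when $s\subseteq A$. Also, $x(A)>0$ when $s\neq U$ meets both $A$ and $A^c$. Connectedness then gives $\E x(A)>F(A)$.

\medskip\noindent\textit{The map is injective.}
Let $a\neq a'$ lie in $\mathcal A_\alpha$. The set $A=\{i:a_i'>a_i\}$ is nonempty and proper. Since $x(A)+x(A^c)$ does not depend on $a$, the derivative of $x(A)$ along the segment from $a$ to $a'$ is
\[
-\sum_{j\in A}(a'_j-a_j)\frac{\partial x(A^c)}{\partial a_j}+\sum_{j\notin A}(a'_j-a_j)\frac{\partial x(A)}{\partial a_j}.
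\]
By Lemma~\ref{lem:weights}, this is nonnegative for every sample, and positive if $s\neq U$ meets both $A$ and $A^c$. Hence $X(a')\neq X(a)$.

\medskip\noindent\textit{The map is surjective.}
Fix $e\in\Pi$ and use the coordinates $p_i=\pi_ia_i$. For $0<\omega<\alpha/N$, let $\Sigma_\omega=\{p:p_i\geq\omega,\ \sum_ip_i=\alpha\}$. By Brouwer's theorem, the map sending $p$ to the Euclidean projection of $p+e-X$ onto $\Sigma_\omega$ has a fixed point $p^\omega$. At this point,
\[
(e-X)\T(p-p^\omega)\leq0\qquad\text{for all }p\in\Sigma_\omega .
\]
If $p_i^\omega>\omega$, we may move mass from $i$ to any other coordinate, so $e_i-X_i=\max_j(e_j-X_j)$. This maximum is nonnegative, because the entries of $e-X$ sum to zero. Thus $X_i\leq e_i$ whenever $p_i^\omega>\omega$.

Let $\omega\to0$ along a sequence on which $p^\omega$ converges, and let $A$ be the set of coordinates whose limit is zero. Then $A\neq U$, and eventually $X_i\leq e_i$ for all $i\notin A$. Suppose $A\neq\emptyset$. Then eventually $\E x(A)\geq e(A)>F(A)$. On the other hand, if $s\not\subseteq A$, the limiting precisions satisfy $a(s)>0$, and continuity in Lemma~\ref{lem:weights} gives $x(A)\to0$. Hence $\E x(A)\to F(A)$, a contradiction. So $A=\emptyset$, and eventually $X\leq e$ in every coordinate. The two vectors have the same sum, so $X=e$.

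Finally, $\mathcal A_\alpha$ and $\Pi$ are open subsets of affine spaces of dimension $N-1$. By invariance of domain, the continuous bijection $X$ is a homeomorphism. \qed

\subsection{Proof of Lemma~\ref{lem:margin}}

Let $Z_A=\sum_{i\in S\cap A}d_i/\pi_i$. We use the identities
\[
Z_A=d(A)+\xi\big((1-\pi)\ind_A\big),\qquad r(S)=D-\xi(\pi),\qquad \E[Z_A\,\psi(S)]=\sum_{i\in A}d_i\,\E_i\psi(S).
\]

First suppose $d(A)\leq D/2$. On the event $S\subseteq A$, we have $Z_A=Z$ and $Z_{A^c}=0$. Since $d(A^c)\geq D/2$, Markov's inequality and (A3) give $P_i(S\subseteq A)\leq C\eps^2$. Using $r\leq1$, the Cauchy--Schwarz inequality, and (A4),
\[
F(A)\leq\sum_{i\in A}d_i\,\E_i\big[Z^{-1}\ind\{S\subseteq A\}\big]\leq C\eps\,d(A)\leq d(A)/2 .
\]

Next suppose $d(A)>D/2$. Since $D-F(A)=\E[r\,\ind\{S\cap A^c\neq\emptyset\}]$,
\[
d(A)-F(A)=\sum_{i\in A^c}d_i\big\{\E_i[r/Z_{A^c}]-1\big\}.
\]
By (A3), both $r\geq0.9D$ and $Z_{A^c}\leq0.6D$ hold with $P_i$-probability at least $1-C\eps^2$. So $\E_i[r/Z_{A^c}]\geq1.5(1-C\eps^2)\geq1.25$. In both cases, $d(A)-F(A)\geq\min_id_i/4$. \qed

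\subsection{Proof of Lemma~\ref{lem:conc}}

As in Lemma~\ref{lem:weights}, the matrix $(L/\beta+\diag W)^{-1}\diag W$ has nonnegative entries and unit row sums. The same holds with $\bar W$ in place of $W$. So each $\bar g_v$ is a convex combination of the ratios $\bar r_w/\bar W_w$ over nonempty classes $w$. Each ratio is the reciprocal of a weighted average of the $b_i$, which proves both claims about $\bar g$.

We have $r_v-\bar r_v=-\xi(\pi\ind_{U_v})$ and $W_v-\bar W_v=\xi(b(1-\pi)\ind_{U_v})$. Assumption (A3) therefore gives the bound on $\|\zeta\|_4$, and Markov's inequality bounds the probability of $\mathcal G^c$.

Subtracting the two equations in \eqref{eq:g} gives
\[
(L/\beta+\diag W)(g-\bar g)=\big(r_v-\bar r_v-(W_v-\bar W_v)\bar g_v\big)_{v\in V}.
\]
The right side vanishes on empty classes and is at most $2\zeta$ in absolute value elsewhere. On $\mathcal G$, every nonempty class has $W_v\geq\gamma/2-\gamma/4$. The unit row sums then give $\|g-\bar g\|_\infty\leq8\zeta/\gamma$.

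It remains to bound $g$ on $\mathcal G^c$. Since the graph is connected, there is a constant $R$ with $(f_v-f_w)^2\leq Rf\T Lf$ for all $f,v,w$. Average the inequality $f_v^2\leq2f_w^2+2Rf\T Lf$ over $w$, with weights proportional to $W_w$. As $\sum_wW_w\geq Z/2$, this gives
\[
f_v^2\leq(4/Z+2R\beta)\,f\T(L/\beta+\diag W)f\qquad\text{for all }f .
\]
So the diagonal entries of the positive definite matrix $(L/\beta+\diag W)^{-1}$, and hence all its entries, are at most $4/Z+2R\beta$. Because $\sum_vr_v\leq1$, we get $\|g\|_\infty\leq4/Z+2R\beta$. By the Cauchy--Schwarz inequality, (A4), and $\beta\leq\eps^{-3/2}/\gamma$, the expectation of $\|g-\bar g\|_\infty\ind_{\mathcal G^c}$ under $P$ or $P_i$ is at most $C\eps+C\beta\eps^2\leq C\sqrt\eps$. Adding the contribution from $\mathcal G$ completes the proof. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
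\item Aronow, P. M. and Lopatto, P. (2026). Minimax unbiased estimation for finite populations with bounded outcomes. arXiv:2605.20572.
\item Aronow, P. M. and Middleton, J. A. (2013). A class of unbiased estimators of the average treatment effect in randomized experiments. \textit{J. Causal Inference} 1, 135--154.
\item Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. \textit{Ann. Appl. Statist.} 11, 1912--1947.
\item Basu, D. (1971). An essay on the logical foundations of survey sampling, part one. In \textit{Foundations of Statistical Inference}. Holt, Rinehart and Winston.
\item Berry, S., Gandhi, A., and Haile, P. (2013). Connected substitutes and invertibility of demand. \textit{Econometrica} 81, 2087--2111.
\item Besag, J., York, J., and Molli\'e, A. (1991). Bayesian image restoration, with two applications in spatial statistics. \textit{Ann. Inst. Statist. Math.} 43, 1--20.
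\item Blackwell, D. and Girshick, M. A. (1954). \textit{Theory of Games and Statistical Decisions}. Wiley.
\item Blyth, C. R. (1951). On minimax statistical decision procedures and their admissibility. \textit{Ann. Math. Statist.} 22, 22--42.
\item Brewer, K. R. W. (1979). A class of robust sampling designs for large-scale surveys. \textit{J. Amer. Statist. Assoc.} 74, 911--915.
\item Chang, H., Middleton, J. A., and Aronow, P. M. (2024). Exact bias correction for linear adjustment of randomized controlled trials. \textit{Econometrica} 92.
\item Ericson, W. A. (1969). Subjective Bayesian models in sampling finite populations. \textit{J. Roy. Statist. Soc. B} 31, 195--233.
\item Firth, D. and Bennett, K. E. (1998). Robust models in probability sampling. \textit{J. Roy. Statist. Soc. B} 60, 3--21.
\item Gale, D. (1957). A theorem on flows in networks. \textit{Pacific J. Math.} 7, 1073--1082.
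\item Godambe, V. P. and Joshi, V. M. (1965). Admissibility and Bayes estimation in sampling finite populations, I. \textit{Ann. Math. Statist.} 36, 1707--1722.
\item H\'ajek, J. (1971). Comment on Basu (1971). In \textit{Foundations of Statistical Inference}. Holt, Rinehart and Winston.
\item Hartley, H. O. and Ross, A. (1954). Unbiased ratio estimators. \textit{Nature} 174, 270--271.
\item Horvitz, D. G. and Thompson, D. J. (1952). A generalization of sampling without replacement from a finite universe. \textit{J. Amer. Statist. Assoc.} 47, 663--685.
\item Janson, S. (2004). Large deviations for sums of partly dependent random variables. \textit{Random Structures Algorithms} 24, 234--248.
\item Joag-Dev, K. and Proschan, F. (1983). Negative association of random variables with applications. \textit{Ann. Statist.} 11, 286--295.
\item Joshi, V. M. (1965, 1966). Admissibility and Bayes estimation in sampling finite populations, II, III, and IV. \textit{Ann. Math. Statist.} 36 and 37.
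\item Karwa, V. and Airoldi, E. M. (2023). On the admissibility of Horvitz--Thompson estimator for estimating causal effects under network interference. arXiv preprint.
\item Lahiri, D. B. (1951). A method of sample selection providing unbiased ratio estimates. \textit{Bull. Internat. Statist. Inst.} 33, 133--140.
\item Little, R. J. (2004). To model or not to model? Competing modes of inference for finite population sampling. \textit{J. Amer. Statist. Assoc.} 99, 546--556.
\item Mickey, M. R. (1959). Some finite population unbiased ratio and regression estimators. \textit{J. Amer. Statist. Assoc.} 54, 594--612.
\item Midzuno, H. (1952). On the sampling system with probability proportionate to sum of sizes. \textit{Ann. Inst. Statist. Math.} 3, 99--107.
\item Patel, H. C. and Dharmadhikari, S. W. (1977). On linear invariant unbiased estimators in survey sampling. \textit{Sankhy\=a C} 39.
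\item Qu, Z., Galichon, A., Gao, W., and Ugander, J. (2023). On Sinkhorn's algorithm and choice modeling. arXiv:2310.00260.
\item Royall, R. M. (1970). On finite population sampling theory under certain linear regression models. \textit{Biometrika} 57, 377--387.
\item Sekkappan, Rm. and Thompson, M. E. (1975). On a class of uniformly admissible estimators for finite populations. \textit{Ann. Statist.} 3, 492--499.
\item Shao, Q.-M. (2000). A comparison theorem on moment inequalities between negatively associated and independent random variables. \textit{J. Theoret. Probab.} 13, 343--356.
\item Sinha, B. K. and Pantula, S. G. (1986). Linear invariance and admissibility in sampling finite populations. \textit{Sankhy\=a} 48, 246--267.
\item Sinkhorn, R. (1967). Diagonal equivalence to matrices with prescribed row and column sums. \textit{Amer. Math. Monthly} 74, 402--405.
\item Zhu, X., Ghahramani, Z., and Lafferty, J. (2003). Semi-supervised learning using Gaussian fields and harmonic functions. In \textit{Proc. 20th International Conference on Machine Learning}.
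\end{list}

\end{document}
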